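\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pbm}{Problem}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\title{The maximal volume of generalized hyperbolic simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized hyperbolic simplex is what remains of a projective simplex when every vertex beyond the sphere at infinity is cut off along its polar hyperplane. We prove that, for fixed $k$ and all sufficiently large $n$, the ideal hypersimplex $\Delta(k,n+1)$ is the unique largest generalized $n$-simplex whose $(k-1)$-dimensional faces all meet the closed ball. The case $k=2$ is a higher-dimensional version of Ushijima's theorem on the ideal octahedron. We also prove that, in sufficiently high dimensions, the regular truncated simplex of edge length $\ell$ is the unique largest one with all edges of length at least $\ell$. The proof rests on an integral formula for the volume and on an inequality for Gram matrices.
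\end{abstract}

\noindent{\small {\bf Keywords:} truncated simplex, hypersimplex, Gram matrix, maximal volume.\\
{\bf 2020 Mathematics Subject Classification:} Primary 52A40; secondary 51M10, 52A38.}

\section{Introduction}

An upper bound for the volume of simplices turns the volume of a hyperbolic manifold into combinatorial information, so it is important to know the best such bound. For ordinary simplices the answer was given in 1981 by U.~Haagerup and H.~J.~Munkholm \cite{hm}: the regular ideal simplex is the largest one in every dimension. A second proof, by symmetrization, was found by N.~Peyerimhoff \cite{pe}.

Manifolds with totally geodesic boundary are built from \emph{truncated} simplices, whose vertices lie outside hyperbolic space. A.~Ushijima \cite{us} gave a volume formula for truncated tetrahedra and showed that the largest of them is the regular ideal octahedron. In this extreme case all six edges are tangent to the sphere at infinity. G.~Belletti \cite{be} extended the latter result to every combinatorial type of three-dimensional polyhedron. R.~Frigerio and M.~Moraschini \cite{fm1} proved that, for small $\ell$, the regular truncated tetrahedron is the largest among those with all edges of length at least $\ell$. In \cite{fm2} they showed that the corresponding supremum in dimension $n$ controls the ideal simplicial volume of $n$-manifolds with geodesic boundary.

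Much less is known in higher dimensions. There are lower volume bounds due to Y.~Miyamoto \cite{mi}, and there are asymptotic and exact formulae for ordinary regular simplices \cite{ma,ks}. As far as we know, the largest truncated simplex has not been determined in any dimension $n\geq4$. The three-dimensional argument uses Schl\"afli's formula and decreases the six dihedral angles independently. In dimension $n$, the condition that one edge meets the ball involves $\binom{n-1}{2}$ dihedral angles, so that some angles must be traded against others.

\medskip

In this paper we solve the problem in all sufficiently high dimensions. We also allow the truncating hyperplanes to cross one another, which is the situation called ``intense'' in \cite{us}. The regular ideal simplex and the octahedron then appear as members of one family of extremal polytopes, the ideal hypersimplices. The result is not complete in low dimensions: we do not compute the dimension from which it holds, and our proof would give a very large value. Dimension four is treated separately in Appendix~\ref{ap_four}.

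There are two main tools. The first is a formula for the volume of an arbitrarily truncated simplex as an integral over the standard simplex (Theorem~\ref{thm_formula}). It adapts the barycenter method of G.~Besson, G.~Courtois and S.~Gallot \cite{bcg}, which J.-F.~Lafont and B.~Schmidt \cite{ls} used to bound volumes of simplices. It shows that a simplex of large volume is roughly regular. The second is an inequality for Gram matrices (Theorem~\ref{thm_gram}), by which a roughly regular simplex loses Euclidean volume in proportion to its distance from the regular one. We then show that the hyperbolic density cannot make up for this loss.

\subsubsection*{The maximal volume theorems}

Let $v_1,\dots,v_{n+1}$ be a basis of the Lorentzian space $\mathbb{E}^{1,n}$, and let $\HH^n\subset\mathbb{E}^{1,n}$ be the hyperboloid model. Put
\begin{equation}\label{eq_T}
T:=\Bigl\{x\in\HH^n \Bigm| x=\sum t_iv_i \text{ with all } t_i\geq0,\ \ \langle x,v_i\rangle\leq0\text{ for all } i\Bigr\}.
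\end{equation}
When $T$ has interior points we call it a \emph{generalized simplex} with vertices $v_i$. We say that $T$ is \emph{$k$-mild} if, in the projective model, every $(k-1)$-dimensional face of the untruncated simplex meets the closed ball. The $1$-mild simplices are the ordinary ones, and $2$-mild means that all edges meet the closed ball, as for the ``mild'' truncations of \cite{us}.

For a real number $\kappa$ with $1\leq\kappa<n+1$, let $T^n_\kappa$ be the regular generalized simplex with
\[
\langle v_i,v_i\rangle=\kappa-1,\qquad \langle v_i,v_j\rangle=-1\quad(i\neq j).
\]
Projectively it is the slice $\{t\in[0,1]^{n+1}\mid\sum t_i=\kappa\}$ of the cube. For an integer $k$, the polytope $T^n_k$ is the hypersimplex $\Delta(k,n+1)$ with all its $\binom{n+1}{k}$ vertices at infinity. Thus $T^n_1$ is the regular ideal simplex, $T^n_2$ is the ideal rectified simplex, and $T^3_2$ is the regular ideal octahedron. For $\kappa=1+1/\cosh\ell$ we obtain the regular truncated simplex of edge length $\ell$.

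\begin{thm}\label{thm_main}
For every integer $k\geq2$ there is $n_0(k)$ such that, if $n\geq n_0(k)$, every $k$-mild generalized simplex $T$ in $\HH^n$ satisfies
\[
\vol(T)\leq\vol(T^n_k).
\]
Equality holds only if $T$ is congruent to the ideal hypersimplex $T^n_k$.
\end{thm}

\begin{thm}\label{thm_length}
Let $\ell>0$ and $\kappa=1+1/\cosh\ell$. There is $n_1(\ell)$ such that, if $n\geq n_1(\ell)$, every generalized simplex $T$ in $\HH^n$ with all vertices truncated and all edges of length at least $\ell$ satisfies
\[
\vol(T)\leq\vol(T^n_\kappa).
\]
Equality holds only if $T$ is congruent to $T^n_\kappa$.
\end{thm}

The hypothesis of Theorem~\ref{thm_length} means that, after rescaling the vertices, $\langle v_i,v_i\rangle=1$ and $\langle v_i,v_j\rangle\leq-\cosh\ell$ for $i\neq j$. In both theorems the maximal volume satisfies
\begin{equation}\label{eq_asymp}
\vol(T^n_\kappa)=(1+o(1))\,e^{\kappa}\,\kappa^{n/2}\,\frac{\sqrt n}{n!}\qquad(n\to\infty).
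\end{equation}
For ordinary regular simplices, which correspond to $\kappa\leq1$, this asymptotic formula is known; see \cite{hm,ma}.

Here is a consequence for manifolds. Let $M$ be a compact hyperbolic $n$-manifold with non-empty geodesic boundary, and let $\ell(M)$ be the length of its shortest orthogeodesic. By \cite[Theorems 1 and 7]{fm2}, the ideal simplicial volume of $M$, and hence the number of simplices in any ideal triangulation, is at least $\vol(M)/V^n_{\ell(M)}$. Here $V^n_\ell$ is the supremum of the volumes of the simplices in Theorem~\ref{thm_length}. That theorem determines $V^n_\ell$ for $n\geq n_1(\ell)$. Theorem~\ref{thm_main} gives the lower bound $\vol(M)/\vol(T^n_2)$ for every such $M$ when $n\geq n_0(2)$.

\section{Preliminaries}

In this section we fix the notation and express the volume in the projective model.

Put $N:=n+1$ and $I:=\{1,\dots,N\}$. We write $\one$ for the vector, and $J$ for the matrix, with all entries $1$. The operator norm and the Frobenius norm of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$, and $\det'$ is the product of the non-zero eigenvalues. We put $t^+:=\max(t,0)$, and $\lambda(S):=\sum_{i\in S}\lambda_i$ for $\lambda\in\mathbb{R}^N$ and $S\subset I$.

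Let $\Sigma:=\{\lambda\in\mathbb{R}^N\mid\lambda_i\geq0,\ \sum\lambda_i=1\}$. The measure $d\lambda_1\cdots d\lambda_n$ on $\Sigma$ has mass $1/n!$. A uniformly distributed point of $\Sigma$ can be written as $\lambda_i=\xi_i/\sum_j\xi_j$, where the $\xi_i$ are independent exponential variables of mean $1$. Consequently $\lambda(S)$ has the distribution $\mathrm{Beta}(|S|,N-|S|)$ and is independent of the ratios $\lambda_i/\lambda(S)$, $i\in S$. Moreover
\begin{equation}\label{eq_moments}
\E\,\lambda\lambda^{\top}=\frac{J+\Id}{N(N+1)},\qquad \E\,\lambda_i^4\leq\frac{24}{N^4}.
\end{equation}
We write $\E[X;A]$ for the expectation of $X$ times the indicator function of $A$.

The Lorentzian inner product is $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n$, and $\HH^n$ is the upper sheet of $\langle x,x\rangle=-1$. A generalized simplex $T$ is always considered together with its vertices, which matter only up to positive factors. We call $G:=(\langle v_i,v_j\rangle)$ its \emph{vertex Gram matrix}. The vertex $v_i$ is \emph{finite}, \emph{ideal} or \emph{ultraideal} according as $G_{ii}$ is negative, zero or positive. In the last case its \emph{polar hyperplane} is $\Pi_i:=\HH^n\cap v_i^\perp$. In the first two cases the inequality $\langle x,v_i\rangle\leq0$ holds on all of $\HH^n$.

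A point $o\in\HH^n$ is a \emph{base point} if $y_i:=-\langle o,v_i\rangle>0$ for all $i$. Every interior point of $T$ is one. We then write $v_i=y_i(o+q_i)$, where $q_i=q_i(o)$ lies in the Euclidean space $o^\perp\cong\mathbb{R}^n$. Thus
\begin{equation}\label{eq_q}
q_i\cdot q_j-1=\frac{G_{ij}}{y_iy_j}.
\end{equation}
The projective model centered at $o$ is the parametrization $z\mapsto(o+z)/\sqrt{1-|z|^2}$ of $\HH^n$ by the open unit ball of $o^\perp$. Its volume element is $(1-|z|^2)^{-N/2}dz$. In this model $T$ consists of the points of the ball which lie in the convex hull of the $q_i$ and satisfy $z\cdot q_i\leq1$ for all $i$.

If $N$ affinely independent points of $\mathbb{R}^n$ have Gram matrix $\Gamma$, and the origin has barycentric coordinates $p$, then $p$ spans the kernel of $\Gamma$. The Euclidean volume $V$ of their convex hull therefore satisfies
\begin{equation}\label{eq_euclid}
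(n!\,V)^2=\det(\Gamma+J)=\frac{\det'\Gamma}{|p|^2}.
\end{equation}

For a positive semidefinite matrix $\Gamma$ with $\Gamma\one=0$, and for $\lambda\in\Sigma$, put
\[
u=u_\Gamma(\lambda):=\lambda^\top\Gamma\lambda,\qquad
A=A_\Gamma:=\{\lambda\in\Sigma\mid(\Gamma\lambda)_i\leq1\text{ for all }i\}.
\]
On $A$ we have
\begin{equation}\label{eq_one_minus_u}
1-u=\sum_i\lambda_i\bigl(1-(\Gamma\lambda)_i\bigr)\geq0 .
\end{equation}
The set $\{u=1\}$ has measure zero and will be ignored. We define
\[
\Phi(\Gamma):=\E\bigl[(1-u)^{-N/2};A\bigr].
\]
If $o$ is a base point with $\sum q_i=0$ and $\Gamma=(q_i\cdot q_j)$, then the substitution $z=\sum\lambda_iq_i$ gives
\begin{equation}\label{eq_volume}
\vol(T)=\frac{\sqrt{N\det'\Gamma}}{n!}\,\Phi(\Gamma).
\end{equation}

The following definition lets us prove the two theorems together. From now on $\kappa$ is a fixed number, which is either a positive integer or lies in $(1,2)$. Put $k:=\lceil\kappa\rceil$. Put $a:=1$ if $\kappa$ is an integer, and $a:=1/(\kappa-1)$ otherwise. In both cases $a(\kappa-1)=k-1$. For a matrix $X$, let $\widetilde X$ be obtained from $X$ by multiplying its diagonal by $a$.

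\begin{df}
The class $\cT^n_\kappa$ consists of the generalized simplices in $\HH^n$ whose vertex Gram matrix $G$ has the following property:
\begin{equation}\label{eq_class}
\text{for every $k$-element set $S\subset I$ there is $\mu\in\Sigma$ supported on $S$ with }\mu^\top\widetilde G\mu\leq0 .
\end{equation}
\end{df}

This property is unchanged when the vertices are rescaled. For an integer $k$, the class $\cT^n_k$ is that of the $k$-mild simplices. For $1<\kappa<2$, condition \eqref{eq_class} says that
\begin{equation}\label{eq_pair}
-G_{ij}\geq a\sqrt{G_{ii}G_{jj}}\quad\text{whenever $v_i$ and $v_j$ are distinct ultraideal vertices.}
\end{equation}
In this case $\cT^n_\kappa$ contains the simplices of Theorem~\ref{thm_length} and is contained in $\cT^n_2$.

The simplex $T^n_\kappa$ has $\widetilde G=k\,\Id-J$, so it belongs to $\cT^n_\kappa$. At its center, the matrix $(q_i\cdot q_j)$ is
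\begin{equation}\label{eq_gamma0}
\Gamma^0:=\frac{\kappa N}{N-\kappa}\Bigl(\Id-\frac JN\Bigr),
\qquad\text{since}\qquad
\Gamma^0-J=\frac{N}{N-\kappa}(\kappa\,\Id-J).
\end{equation}

In Sections~\ref{sec_formula}--\ref{sec_proof} the dimension is assumed to be large in terms of $\kappa$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $\kappa$, which may change from line to line. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in the simplices and matrices considered.

\section{An integral formula for the volume and a rough upper bound}\label{sec_formula}

In this section we determine the maximal volume up to a polynomial factor.

Let $T$ be a generalized simplex. For $x\in\inte T$ put
\[
\tau_i:=\frac1{|q_i(x)|},\qquad w_i:=\frac{q_i(x)}{|q_i(x)|}.
\]
Thus $w_i$ is the unit tangent vector at $x$ which points to the $i$-th vertex. By \eqref{eq_q}, $\tau_i=\tanh\operatorname{dist}(x,\Pi_i)$ if $v_i$ is ultraideal, and $\tau_i\geq1$ otherwise.

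Up to a factor, the $w_i$ satisfy exactly one linear relation, and its coefficients are positive. Hence they are affinely independent, and there is a unique $p=p(x)\in\Sigma$ with $\sum p_iw_i=0$. We put
\[
D(x):=|\det(w_1-w_N,\dots,w_n-w_N)|,\qquad
L(x):=\sum_ip_i\tau_i\,(\Id-w_iw_i^\top).
\]
The operator $L$ on the tangent space at $x$ is positive definite, because the $w_i$ are not all parallel.

\begin{thm}\label{thm_formula}
The map $p\colon\inte T\to\Sigma$ is a diffeomorphism onto its image, and for every measurable $U\subset\inte T$,
\[
\vol(U)=\int_{p(U)}\frac{D}{\det L}\,dp_1\cdots dp_n .
\]
\end{thm}

\begin{proof}
The vector field $y_iq_i=v_i+\langle v_i,x\rangle x$ has covariant derivative $-y_iX$ in the direction $X$. Normalizing, we get
\[
\nabla_Xw_i=-\tau_i\bigl(X-(X\cdot w_i)w_i\bigr).
\]
Differentiation of $\sum p_iw_i=0$ now gives
\[
\sum_{i=1}^n dp_i(X)\,(w_i-w_N)=LX .
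\]
So the Jacobian of $p$ has absolute value $\det L/D>0$.

Suppose that $p(x)=p(x')=p$ with $x\neq x'$, and let $\gamma$ be the geodesic segment from $x$ to $x'$. It lies in $\inte T$ by convexity. With $p$ kept constant, the function $\sum p_i\,w_i(\gamma(s))\cdot\gamma'(s)$ has derivative
\[
-\sum p_i\tau_i\bigl(|\gamma'|^2-(w_i\cdot\gamma')^2\bigr)<0 .
\]
But it vanishes at both ends. Hence $p$ is injective.
\end{proof}

The next lemma treats the points which are not too close to the truncating hyperplanes.

\begin{lem}\label{lem_far}
Fix $0<\theta<1$ and an integer $r\geq3$, and let $N\geq r+4$ and $\tau>0$. Let $U\subset\inte T$ be measurable. Suppose that at every point of $U$ the numbers $\varepsilon_i:=(1-\tau_i/\tau)^+$ satisfy $\varepsilon_i\leq\theta$ and $\sum\varepsilon_i\leq(r-2)\theta$. Then $D\leq N^2$ on $U$, and
\[
\vol(U)\leq C(\theta,r)\,N^{2r+1}\,\frac{\tau^{-n}}{n!}\,\sup_U\sqrt D .
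\]
\end{lem}

\begin{proof}
Fix a point of $U$. Put
\[
\gamma:=1-\sum p_i\varepsilon_i,\qquad \omega_i:=p_i(1-\varepsilon_i)/\gamma,\qquad \Omega:=\sum\omega_iw_iw_i^\top .
\]
Then $\tr\Omega=\sum\omega_i=1$ and $\omega_i\geq(1-\theta)p_i$. Also $L\geq\tau\gamma(\Id-\Omega)$ as quadratic forms.

Let $\mu$ be the largest eigenvalue of $\Omega$, with unit eigenvector $e$, and put $s_i:=\sqrt{1-(w_i\cdot e)^2}$. Let $s_j\geq s_l=:s$ be the two largest of these numbers. Then
\[
1-\mu=\sum\omega_is_i^2\geq(1-\theta)(p_j+p_l)s^2 .
\]
The number $D$ is the absolute value of the determinant with columns $(1,w_i)$. Use an orthonormal basis beginning with $e$, and expand along the first two rows. Each $2\times2$ minor is at most $2$ in absolute value. By Hadamard's inequality, each complementary minor is bounded by a product of $N-2\geq5$ of the $s_i$, hence by $s^4$. Thus $D\leq N^2s^4\leq N^2$.

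The other eigenvalues of $\Omega$ lie in $[0,1/2]$ and have sum at most $1$. Since $1-t\geq4^{-t}$ on this interval, $\det(\Id-\Omega)\geq(1-\mu)/4$. Altogether
\[
\frac D{\det L}\leq\frac{4N\sqrt D}{1-\theta}\cdot\frac{\tau^{-n}\gamma^{-n}}{p_j+p_l}.
\]
Choose an $r$-element set $S$ which contains $j$, $l$ and the indices of the $r-2$ largest $p_i$. The hypothesis gives $\gamma\geq1-\theta p(S)$.

There are at most $r^2N^r$ possible triples $(S,j,l)$. Fix one and let $p$ be uniform in $\Sigma$. The variable $B:=p(S)$ has density at most $N^rB^{r-1}(1-B)^{n-r}$. The variable $(p_j+p_l)/B$ is independent of $B$ and has the distribution $\mathrm{Beta}(2,r-2)$, so its reciprocal has mean $r-1$. As $1-B\leq1-\theta B$, we obtain
\[
\E\,\frac{(1-\theta p(S))^{-n}}{p_j+p_l}\leq(r-1)N^r(1-\theta)^{-r}.
\]
We sum over the triples and apply Theorem~\ref{thm_formula}.
\end{proof}

The points close to a truncating hyperplane are handled by induction on $k$. Let $W_k(n)$ be the supremum of the volume on $\cT^n_k$.

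\begin{lem}\label{lem_collar}
Let $T$ be $k$-mild with $k\geq2$, and let $0<\tau\leq1/\sqrt2$. Then
\[
\vol\{x\in\inte T\mid\min_i\tau_i<\tau\}\leq N\,(1-\tau^2)^{-(n-1)/2}\,W_{k-1}(n-1).
\]
\end{lem}

\begin{proof}
Let $v_i$ be ultraideal, normalized by $G_{ii}=1$. The vectors $v'_j:=v_j-G_{ij}v_i$, $j\neq i$, form a basis of $v_i^\perp$. Let $T_i\subset\Pi_i\cong\HH^{n-1}$ be the set they define by \eqref{eq_T}. Then $T\cap\Pi_i\subset T_i$.

Let $S\subset I\setminus\{i\}$ have $k-1$ elements. Some non-zero non-negative combination $z$ of the $v_j$, $j\in S\cup\{i\}$, has $\langle z,z\rangle\leq0$, and $z$ is not a multiple of $v_i$. Its projection $z'$ to $v_i^\perp$ is a non-zero non-negative combination of the $v_j'$, $j\in S$, and $\langle z',z'\rangle\leq\langle z,z\rangle\leq0$. So $T_i$ is $(k-1)$-mild or has empty interior. In either case its volume is at most $W_{k-1}(n-1)$.

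Now let $x\in\inte T$, and suppose that $\tau_i=\min_j\tau_j<\tau$. Then $\Pi_i$ is a polar hyperplane nearest to $x$. The foot $x'$ of the perpendicular from $x$ to $\Pi_i$ is a positive multiple of $x+y_iv_i$, so it lies in the cone spanned by the vertices. The closed ball with center $x$ through $x'$ lies in all the half-spaces $\langle\,\cdot\,,v_j\rangle\leq0$. Hence $x'\in T\cap\Pi_i\subset T_i$.

In Fermi coordinates about $\Pi_i$, the set of all such $x$ has volume at most
\[
\vol(T_i)\int_0^{\operatorname{artanh}\tau}\cosh^{n-1}s\,ds\leq\vol(T_i)\,(1-\tau^2)^{-(n-1)/2},
\]
since $\operatorname{artanh}\tau<1$. We sum over $i$.
\end{proof}

\begin{prop}\label{prop_rough}
Let $T\in\cT^n_\kappa$.
\begin{enumerate}
\item[\rm(1)] $\vol(T)\leq N^C\kappa^{n/2}/n!$.
\item[\rm(2)] If $\vol(T)\geq\kappa^{n/2}/n!$, then there is $x\in\inte T$ with $D(x)\geq N^{-C}$ and
\begin{equation}\label{eq_radii}
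\max_i|q_i(x)|\leq C,\qquad\sum_i(|q_i(x)|^2-\kappa)^+\leq C\log N .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to find a set $U\subset\inte T$ with the following three properties:
\begin{itemize}
\item $\vol(T\setminus U)\leq\kappa^{n/2}/(2\,n!)$;
\item \eqref{eq_radii} holds on $U$;
\item Lemma~\ref{lem_far} applies to $U$, with $\tau^{-n}\leq N^C\kappa^{n/2}$ and with $\theta$ and $r$ depending only on $\kappa$.
\end{itemize}
Indeed, that lemma then gives (1). Under the hypothesis of (2) it also gives $\sup_UD\geq N^{-C}$.

If $\kappa=1$, then all $\tau_i\geq1$, and we take $U=\inte T$ and $\tau=1$.

Next let $\kappa=k\geq2$ be an integer, and assume (1) for $k-1$, with exponent $C'$. Put
\[
\tau^2:=\frac1k-\frac{b\log N}N,\qquad b:=3(C'+3),
\]
and let $U$ be the set where all $\tau_i\geq\tau$. We have $1-\tau^2\geq\frac{k-1}k\bigl(1+\frac{b\log N}N\bigr)$. Lemma~\ref{lem_collar} therefore gives
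\[
\vol(T\setminus U)\leq N^{C'+2-b/3}\,\frac{k^{n/2}}{n!}=\frac{k^{n/2}}{N\,n!}.
\]
On $U$ all $\varepsilon_i$ vanish and $|q_i|^2\leq\tau^{-2}\leq k+C\log N/N$. This gives the other two properties.

Finally let $1<\kappa<2$. Put $\tau_0^2:=(\kappa-1)/(2\kappa)$, and let $U$ be the set where all $\tau_i\geq\tau_0$. The simplex $T$ is $2$-mild, and
\[
(1-\tau_0^2)^{-1}=\frac{2\kappa}{\kappa+1}<\kappa .
\]
So the first property follows from Lemma~\ref{lem_collar} and the case $\kappa=1$.

At a point of $U$ we have $|q_i|\leq1/\tau_0$. Let $P:=\{i\mid|q_i|^2>\kappa\}$, and for $i\in P$ put $h_i:=\sqrt{a(|q_i|^2-1)}-1$. Then $0<h_i\leq C$. By \eqref{eq_q} and \eqref{eq_pair}, for distinct $i,j\in P$,
\[
q_i\cdot q_j\leq1-(1+h_i)(1+h_j)\leq-h_i-h_j .
\]
Hence
\[
0\leq\Bigl|\sum_{i\in P}q_i\Bigr|^2\leq\frac{|P|}{\tau_0^2}-2(|P|-1)\sum_{i\in P}h_i ,
\]
and so $\sum_Ph_i\leq C$. Since $|q_i|^2-\kappa=h_i(2+h_i)/a$ for $i\in P$, we get $\sum_i(|q_i|^2-\kappa)^+\leq C$. This proves \eqref{eq_radii}. With $\tau:=\kappa^{-1/2}$ it also gives $\sum\varepsilon_i\leq C$, while $\varepsilon_i\leq\theta:=1-\tau_0\sqrt\kappa$. So Lemma~\ref{lem_far} applies for a suitable $r$.
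\end{proof}

\section{Gram matrices of generalized simplices of large volume}\label{sec_gram}

We first move the base point so that the centroid of the vertices is the origin.

\begin{prop}\label{prop_center}
There is a constant $K\geq2\kappa$, depending only on $\kappa$, with the following property. If $T\in\cT^n_\kappa$ and $\vol(T)\geq\kappa^{n/2}/n!$, then there is a base point at which $\Gamma=(q_i\cdot q_j)$ satisfies
\[
\Gamma\one=0,\qquad\Gamma_{ii}\leq K,\qquad\sum_i(\Gamma_{ii}-\kappa)^+=o(N),\qquad\sum_{i\neq j}\Gamma_{ij}^2\leq C\log^2N .
\]
\end{prop}

\begin{proof}
Take $x$ as in Proposition~\ref{prop_rough}(2), and write $q_i=q_i(x)$. The Gram matrix of the unit vectors $w_i$ has non-zero eigenvalues $\mu_1,\dots,\mu_n$ with sum $N$. By \eqref{eq_euclid} their product is $D^2|p|^2\geq N^{-C}$. Therefore
\[
\sum_j(\mu_j-1-\log\mu_j)\leq C\log N .
\]
All terms are non-negative, so $\mu_j\leq C\log N$. Since $(\mu-1)^2\leq2\max(1,\mu)(\mu-1-\log\mu)$ for $\mu>0$, we also get $\sum(\mu_j-1)^2\leq C\log^2N$. The $|q_i|$ are bounded, so $\Gamma^x:=(q_i\cdot q_j)$ satisfies
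\[
\|\Gamma^x\|\leq\Lambda:=C\log N,\qquad\sum_{i\neq j}(\Gamma^x_{ij})^2\leq C\log^2N .
\]

Rescale the vertices so that $v_i=x+q_i$. For $z\in x^\perp$ with $|z|\leq4\sqrt{\Lambda/N}$ put
\[
o(z):=\frac{x+z}{\sqrt{1-|z|^2}},\qquad
y_i(z):=-\langle o(z),v_i\rangle=\frac{1-z\cdot q_i}{\sqrt{1-|z|^2}},\qquad
F(z):=\sum_i\log y_i(z).
\]
Here $|z\cdot q_i|\leq1/2$, $\sum(z\cdot q_i)^2\leq\Lambda|z|^2$ and $|\sum q_i|\leq\sqrt{\Lambda N}$. Using $\log(1-t)\geq-t-t^2$ for $|t|\leq1/2$, we find
\[
F(z)\geq-\sqrt{\Lambda N}\,|z|-\Lambda|z|^2+\tfrac N2|z|^2 .
\]
On the boundary of the ball the right side is $4\Lambda-16\Lambda^2/N>0=F(0)$. So $F$ has an interior minimum $z$. At this point $\sum v_i/y_i$ is orthogonal to the tangent space of $\HH^n$ at $o:=o(z)$, which means that $\sum q_i(o)=0$.

Let $\Gamma$ be the Gram matrix of the $q_i(o)$. We have
\[
\sum(y_i-1)^2\leq C(\Lambda|z|^2+N|z|^4)\leq C\Lambda^2/N ,
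\]
and \eqref{eq_q} gives $\Gamma_{ij}-1=(\Gamma^x_{ij}-1)/(y_iy_j)$. Hence
\[
|\Gamma_{ij}-\Gamma^x_{ij}|\leq C(|y_i-1|+|y_j-1|).
\]
So the entries of $\Gamma$ are bounded, and $\|\Gamma-\Gamma^x\|_F\leq C\Lambda$. In particular $\sum|\Gamma_{ii}-\Gamma^x_{ii}|\leq C\Lambda\sqrt N=o(N)$. Together with \eqref{eq_radii}, this proves the proposition.
\end{proof}

Let $\cG$ be the convex set of positive semidefinite matrices $\Gamma$ of order $N$ with
\[
\Gamma\one=0,\qquad\Gamma_{ii}\leq K\text{ for all }i,\qquad\|\Gamma\|\leq N^{1/20}.
\]
It contains $\Gamma^0$ and the matrices given by Proposition~\ref{prop_center}. We measure differences of such matrices by the norm
\[
[\delta]:=\sum_i|\delta_{ii}|+\frac1N\sum_{i\neq j}|\delta_{ij}| .
\]
The following theorem says that, under condition \eqref{eq_class}, any moderate departure from $\Gamma^0$ lowers the trace to first order.

\begin{thm}\label{thm_gram}
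Let $\kappa>1$. There are $\varepsilon,c>0$, depending only on $\kappa$, with the following property. Suppose that $\Gamma\in\cG$, that $G=\Gamma-J$ satisfies \eqref{eq_class}, and that $\delta:=\Gamma-\Gamma^0$ satisfies $\|\delta\|_F^2\leq\varepsilon N$. Then
\[
\tr\delta\leq-c\,[\delta].
\]
\end{thm}

\begin{proof}
Note that $k\geq2$, and that the entries of $\widetilde\delta$ are at most $K':=2aK$ in absolute value. For a $k$-element set $S\subset I$ put
\[
\sigma_S:=\sum_{i,j\in S}\widetilde\delta_{ij}.
\]
We write $\E_S$ for the average over all such $S$. We shall show that $\E_S\sigma_S^+$ is much smaller than $\E_S|\sigma_S|$.

\smallskip
First we estimate a single $\sigma_S$. Let $m_1\geq m_2$ be the two largest among the numbers $|\widetilde\delta_{ij}|$ with $i\leq j$ in $S$. We claim that
\begin{equation}\label{eq_two_entries}
\sigma_S\leq C\,m_1m_2 .
\end{equation}
Take $\mu$ as in \eqref{eq_class}, and write $\mu_i=1/k+\nu_i$ for $i\in S$. By \eqref{eq_gamma0},
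\[
\widetilde G=\frac N{N-\kappa}(k\,\Id-J)+\widetilde\delta .
\]
Since $\mu^\top(k\,\Id-J)\mu=k|\nu|^2$, we obtain
\begin{equation}\label{eq_constraint}
k|\nu|^2+\mu^\top\widetilde\delta\mu\leq0 .
\end{equation}
We have $\mu^\top\widetilde\delta\mu\geq\sigma_S/k^2-2\sqrt k\,m_1|\nu|$, so \eqref{eq_constraint} gives $\sigma_S\leq k^2m_1^2$. This proves \eqref{eq_two_entries} when $m_2\geq c_0m_1$, where $c_0:=1/(4k^2K')$.

Suppose now that $m_2<c_0m_1$, and let $|\widetilde\delta_{ij}|=m_1$. If $\widetilde\delta_{ij}<0$, then $\sigma_S\leq-m_1+k^2m_2\leq0$. If $\widetilde\delta_{ij}>0$, then $\mu^\top\widetilde\delta\mu\geq m_1\mu_i\mu_j-m_2$. In this case \eqref{eq_constraint} gives $k|\nu|^2\leq m_2\leq1/(4k^2)$, so that $\mu_i,\mu_j\geq1/(2k)$. Then $\mu^\top\widetilde\delta\mu\geq m_1/(4k^2)-m_2>0$, contrary to \eqref{eq_constraint}. The claim is proved.

\smallskip
Secondly we average. Put
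\[
\alpha:=\frac1N\sum_i|\delta_{ii}|,\qquad\rho_i:=\frac1N\sum_{j\neq i}|\delta_{ij}|,\qquad\beta:=\frac1N\sum_i\rho_i .
\]
Then $\alpha+\beta=[\delta]/N$. By the Cauchy--Schwarz inequality, $\alpha$, $\beta$ and all $\rho_i$ are at most $\sqrt\varepsilon$.

The product $m_1m_2$ is at most $a^2$ times the sum of $|\delta_e\delta_{e'}|$ over pairs of distinct subsets $e,e'\subset S$ with one or two elements. Here $\delta_{\{i\}}=\delta_{ii}$ and $\delta_{\{i,j\}}=\delta_{ij}$. A random $S$ contains $r$ given indices with probability at most $(k/N)^r$. Separating the pairs according to whether $e$ and $e'$ are disjoint, we get
\begin{equation}\label{eq_plus}
\E_S\sigma_S^+\leq C\Bigl((\alpha+\beta)^2+\frac1N\sum_i\rho_i|\delta_{ii}|+\frac1N\sum_i\rho_i^2\Bigr)
\leq C\sqrt\varepsilon\,\frac{[\delta]}N .
\end{equation}

\smallskip
Thirdly we recover $\delta$ from the numbers $\sigma_S$. For $i\neq j$ put
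\[
b_{ij}:=\delta_{ij}+\frac{\delta_{ii}+\delta_{jj}}{2(\kappa-1)} .
\]
Then $\sigma_S$ is the sum of $b_{ij}$ over ordered pairs of distinct elements of $S$. From $\delta\one=0$ we find
\begin{equation}\label{eq_rows}
\sum_{j:\,j\neq i}b_{ij}=\frac{(N-2\kappa)\delta_{ii}+\tr\delta}{2(\kappa-1)},\qquad
\sum_{i\neq j}b_{ij}=\frac{N-\kappa}{\kappa-1}\tr\delta .
\end{equation}
The second identity bounds $|\tr\delta|$ by $CN^{-1}\sum|b_{ij}|$. The first then gives the same bound for $\sum|\delta_{ii}|$. By the definition of $b_{ij}$ it follows that
\begin{equation}\label{eq_b}
[\delta]\leq\frac CN\sum_{i\neq j}|b_{ij}| .
\end{equation}

On a set $R$ of $k+2$ indices, the linear map from symmetric arrays $(b_{ij})_{i\neq j}$ to their sums $(\sigma_S)_{S\subset R}$ is injective. This is a special case of a theorem of Gottlieb \cite{go}, and can be checked directly. Suppose that all $\sigma_S$ vanish, and let $r_i:=\sum_{j\in R\setminus\{i\}}b_{ij}$. Summing over $S$ gives $\sum r_i=0$. The equation for $S=R\setminus\{i,j\}$ then reads $b_{ij}=r_i+r_j$. Summing over $j$ gives $r_i=kr_i$, so all $r_i$ and all $b_{ij}$ vanish.

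Thus, within $R$, the sum of the $|b_{ij}|$ is at most $C$ times the sum of the $|\sigma_S|$. Averaging over $R$ and using \eqref{eq_b}, we get
\begin{equation}\label{eq_abs}
\E_S|\sigma_S|\geq\frac c{N^2}\sum_{i\neq j}|b_{ij}|\geq c\,\frac{[\delta]}N .
\end{equation}

\smallskip
For $\varepsilon$ small enough, \eqref{eq_plus} and \eqref{eq_abs} give
\[
\E_S\sigma_S=2\,\E_S\sigma_S^+-\E_S|\sigma_S|\leq-c\,\frac{[\delta]}N .
\]
On the other hand, by \eqref{eq_rows},
\[
\E_S\sigma_S=\frac{k(k-1)}{N(N-1)}\cdot\frac{N-\kappa}{\kappa-1}\,\tr\delta .
\]
The theorem follows.
\end{proof}

\section{The mean hyperbolic density}\label{sec_density}

It remains to control the factor $\Phi(\Gamma)$ in \eqref{eq_volume}. An asymptotic formula is not sufficient, because $\Gamma$ may be arbitrarily close to $\Gamma^0$. We also need a Lipschitz estimate with a small constant.

\begin{thm}\label{thm_density}
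The following hold uniformly for $\Gamma,\Gamma'\in\cG$.
\begin{enumerate}
\item[\rm(1)] $\Phi(\Gamma)=\exp\bigl(\tr\Gamma/(2N)\bigr)+o(1)$.
\item[\rm(2)] $\Phi(\Gamma')-\Phi(\Gamma)\leq o(1)\,[\Gamma'-\Gamma]$.
\end{enumerate}
\end{thm}

We split the integral at $u_0:=N^{-1/5}$, and begin with three estimates.

\begin{lem}\label{lem_tails}
The following hold uniformly for $\Gamma\in\cG$.
\begin{enumerate}
\item[\rm(a)] $\E[(1-u)^{-N/2-1};A\cap\{u\geq u_0\}]\leq\exp(-N^{4/5}/5)$.
\item[\rm(b)] $\E[e^{2Nu};u\leq2u_0]\leq C$.
\item[\rm(c)] $Nu-\tr\Gamma/N$ tends to $0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\eta:=N^{-1/3}$ and $m:=\lceil N^{3/4}\rceil$. For $\lambda\in A$ we have $|\Gamma\lambda|^2\leq\|\Gamma\|u\leq N^{1/20}$. So the indices with $(\Gamma\lambda)_i>\eta$ lie in some $m$-element set $S$. By \eqref{eq_one_minus_u},
\[
1-u\geq(1-\eta)(1-\lambda(S)).
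\]
For a fixed $S$, the Beta distribution gives
\[
\E\,(1-\lambda(S))^{-3N/4}=\prod_{j=1}^m\frac{N-j}{N/4-j}\leq5^m .
\]
Summing over $S$, we obtain
\[
\E[(1-u)^{-3N/4};A]\leq(1-\eta)^{-3N/4}(5N)^m\leq\exp(CN^{3/4}\log N).
\]
For $u\geq u_0$, the integrand in (a) is at most $(1-u_0)^{N/4-1}(1-u)^{-3N/4}$. This proves (a).

(c) Choose vectors $q_i\in\mathbb{R}^n$ with Gram matrix $\Gamma$, so that $\sum q_i=0$. With the exponential variables $\xi_i$, put
\[
Y:=\sum\xi_i,\qquad Z:=\sum(\xi_i-1)q_i .
\]
Then $u=|Z|^2/Y^2$. The variable $|Z|^2$ has mean $\tr\Gamma\leq KN$. Its variance is at most $8\|\Gamma\|_F^2\leq8\|\Gamma\|\tr\Gamma=o(N^2)$. Since $Y/N\to1$ in probability, (c) follows.

(b) The event $Y\notin[N/2,2N]$ has probability at most $2e^{-cN}$, while the integrand is at most $\exp(4N^{4/5})$. So this event can be discarded. If $Y\in[N/2,2N]$ and $u\leq2u_0$, then $|Z|\leq3N^{9/10}$ and $2Nu\leq8|Z|^2/N$.

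Let $g$ be an independent standard Gaussian vector in $\mathbb{R}^n$. Put $t:=4/\sqrt N$ and
\[
B:=\{z\in\mathbb{R}^n\mid|t\,z\cdot q_i|\leq1/2\text{ for all }i\}.
\]
For $|Z|\leq3N^{9/10}$ we have $|t^2Z\cdot q_i|=o(1)$, and each $t\,g\cdot q_i$ has variance at most $16K/N$. Hence $g+tZ\in B$ with probability at least $1/2$. Completing the square gives
\[
e^{8|Z|^2/N}=e^{t^2|Z|^2/2}\leq2\,\E_g[e^{t\,g\cdot Z};g\in B].
\]
We now integrate first over the $\xi_i$. For $g\in B$ and $s_i:=t\,g\cdot q_i$,
\[
\E_\xi\,e^{t\,g\cdot Z}=\prod_i\frac{e^{-s_i}}{1-s_i}\leq\exp\sum_is_i^2 .
\]
Finally, since $2t^2\|\Gamma\|\leq1/2$,
\[
\E_g\exp\sum_is_i^2=\det(\Id-2t^2\Gamma)^{-1/2}\leq\exp(2t^2\tr\Gamma)\leq e^{32K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_density}]
Choose a smooth non-increasing function $\chi$ which equals $1$ for $u\leq u_0$ and $0$ for $u\geq2u_0$, with $|\chi'|\leq2/u_0$. Put
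\[
f(u):=\chi(u)(1-u)^{-N/2},\qquad h(u):=(1-\chi(u))(1-u)^{-N/2},
\]
where $f(u)=0$ for all $u\geq2u_0$. If $u\leq2u_0$, then $|(\Gamma\lambda)_i|\leq\sqrt{Ku}<1$, so $\lambda\in A$. Therefore
\[
\Phi(\Gamma)=\Phi_1(\Gamma)+\Phi_2(\Gamma),\qquad\Phi_1(\Gamma):=\E f(u),\qquad\Phi_2(\Gamma):=\E[h(u);A].
\]
By Lemma~\ref{lem_tails}(a), $0\leq\Phi_2\leq\zeta:=\exp(-N^{4/5}/5)$.

Put $e_\Gamma:=\exp(\tr\Gamma/(2N))\leq e^{K/2}$. By Lemma~\ref{lem_tails}(c), both $f(u)-e_\Gamma$ and $\frac2Nf'(u)-e_\Gamma$ tend to $0$ in probability. The functions $f$ and $\frac2N|f'|$ are at most $2e^{2Nu/3}$ and vanish for $u\geq2u_0$. By Lemma~\ref{lem_tails}(b) they are bounded in $L^3$. It follows that
\begin{equation}\label{eq_L2}
\|f(u)-e_\Gamma\|_{L^2}=o(1),\qquad\bigl\|\tfrac2Nf'(u)-e_\Gamma\bigr\|_{L^2}=o(1).
\end{equation}
This proves (1).

\smallskip
For (2), put $\delta:=\Gamma'-\Gamma$. We first consider $\Phi_1$. For $0\leq s\leq1$ the matrix $\Gamma_s:=\Gamma+s\delta$ lies in $\cG$. By \eqref{eq_L2}, \eqref{eq_moments} and the Cauchy--Schwarz inequality,
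\begin{align*}
\frac d{ds}\Phi_1(\Gamma_s)
&=\sum_{i,j}\delta_{ij}\,\E\bigl[f'(u_{\Gamma_s})\lambda_i\lambda_j\bigr]
=\frac N2\sum_{i,j}\delta_{ij}\bigl(e_{\Gamma_s}\E\lambda_i\lambda_j+o(N^{-2})\bigr)\\
&=\frac{e_{\Gamma_s}\tr\delta}{2(N+1)}+o\Bigl(\frac1N\sum_{i,j}|\delta_{ij}|\Bigr).
\end{align*}
In the last step we used $\delta\one=0$. Both terms are $o(1)[\delta]$, so $\Phi_1(\Gamma')-\Phi_1(\Gamma)=o(1)[\delta]$.

We next consider $\Phi_2$. Put $d:=\max|\delta_{ij}|$, so that $d\leq N[\delta]$. If $d\geq1/N$, then
\[
\Phi_2(\Gamma')-\Phi_2(\Gamma)\leq\zeta\leq N^2\zeta\,[\delta],
\]
and we are done. Suppose that $d<1/N$. For $\lambda\in A_{\Gamma'}$ put
\[
\lambda^*:=(1-d)\lambda+d\,\one/N .
\]
Then $(\Gamma\lambda^*)_i\leq(1-d)(1+d)\leq1$, so $\lambda^*\in A_\Gamma$. With $u':=u_{\Gamma'}(\lambda)\leq1$ we also have
\[
u_\Gamma(\lambda^*)=(1-d)^2u_\Gamma(\lambda)\geq(1-d)^2(u'-d)\geq u'-3d .
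\]
The function $h$ is non-decreasing. Its derivative is bounded by the non-decreasing function $H$ which equals $0$ for $u<u_0$ and $N(1-u)^{-N/2-1}$ for $u_0\leq u<1$. Hence
\[
h(u')\leq h(u_\Gamma(\lambda^*))+3d\,H(u').
\]
The map $\lambda\mapsto\lambda^*$ has Jacobian $(1-d)^n$, and $(1-d)^{-n}\leq1+4Nd$. Integrating over $A_{\Gamma'}$ and using Lemma~\ref{lem_tails}(a), we get
\[
\Phi_2(\Gamma')\leq(1+4Nd)\,\Phi_2(\Gamma)+3Nd\,\zeta\leq\Phi_2(\Gamma)+7N^2\zeta\,[\delta].
\]
This proves (2).
\end{proof}

\section{Proof of the maximal volume theorems}\label{sec_proof}

We first compute the volume of the regular simplex. By \eqref{eq_gamma0},
\[
{\det}'\,\Gamma^0=\Bigl(\frac{\kappa N}{N-\kappa}\Bigr)^n=(1+o(1))\,e^\kappa\kappa^n,\qquad
\tr\Gamma^0=\frac{n\kappa N}{N-\kappa}.
\]
Theorem~\ref{thm_density}(1) gives $\Phi(\Gamma^0)=e^{\kappa/2}+o(1)$. So \eqref{eq_volume} yields \eqref{eq_asymp}.

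Now let $\kappa>1$, and suppose that $T\in\cT^n_\kappa$ satisfies $\vol(T)\geq\vol(T^n_\kappa)$. We have to show that $T$ is congruent to $T^n_\kappa$. By \eqref{eq_asymp}, Proposition~\ref{prop_center} applies to $T$. Let $\Gamma\in\cG$ be the matrix it provides, and put $\delta:=\Gamma-\Gamma^0$. By \eqref{eq_q}, $\Gamma-J$ is a vertex Gram matrix of $T$.

The $n$ non-zero eigenvalues of $\Gamma^0$ are equal. The inequality between the arithmetic and geometric means therefore gives
\[
\frac{\det'\Gamma}{\det'\Gamma^0}\leq\Bigl(\frac{\tr\Gamma}{\tr\Gamma^0}\Bigr)^n\leq\exp\Bigl(\frac{N-\kappa}{\kappa N}\tr\delta\Bigr).
\]
Hence, by \eqref{eq_volume},
\begin{equation}\label{eq_final}
0\leq\log\frac{\vol(T)}{\vol(T^n_\kappa)}\leq\frac{N-\kappa}{2\kappa N}\tr\delta+\log\frac{\Phi(\Gamma)}{\Phi(\Gamma^0)} .
\end{equation}

The last term is bounded by Theorem~\ref{thm_density}(1), so $\tr\delta\geq-C$. Since $\Gamma^0_{ii}\geq\kappa$, Proposition~\ref{prop_center} gives $\sum\delta_{ii}^+=o(N)$. Thus
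\[
\sum|\delta_{ii}|=2\sum\delta_{ii}^+-\tr\delta=o(N).
\]
The $\delta_{ii}$ are bounded, and $\sum_{i\neq j}\delta_{ij}^2\leq C\log^2N$. So $\|\delta\|_F^2=o(N)$, and Theorem~\ref{thm_gram} gives $\tr\delta\leq-c[\delta]$.

By Theorem~\ref{thm_density}(2), the last term of \eqref{eq_final} is at most $o(1)[\delta]$. We arrive at
\[
0\leq(-c+o(1))\,[\delta].
\]
For large $n$ this forces $\delta=0$. Then the vertices of $T$ can be rescaled to have Gram matrix $\kappa\,\Id-J$, and $T$ is congruent to $T^n_\kappa$.

Taking $\kappa=k$ proves Theorem~\ref{thm_main}, and taking $\kappa=1+1/\cosh\ell$ proves Theorem~\ref{thm_length}. \hfill$\square$

\appendix

\section{The four-dimensional case}\label{ap_four}

The polytope $T^4_2$ is the ideal rectified $5$-cell, whose volume is $2\pi^2/9$ (see \cite[Appendix A]{kos}). In this dimension an angle-sum argument is available. We assume that $G_{ij}\leq0$ for $i\neq j$, that is, no vertex lies beyond the polar hyperplane of another one. This is the closed form of the condition in \cite[Theorem 3.2]{us}.

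\begin{prop}
Let $T$ be a $2$-mild generalized simplex in $\HH^4$ with $G_{ij}\leq0$ for all $i\neq j$. Then $\vol(T)\leq2\pi^2/9$, with equality only if $T$ is congruent to $T^4_2$.
\end{prop}

\begin{proof}
We first assume that no vertex is ideal, that all edges meet the open ball, and that $G_{ij}<0$ for $i\neq j$. Then $T$ is compact and the truncation faces are disjoint. Let $\alpha(F)$ be the interior angle along a face $F$, normalized so that the full angle is $1$. Poincar\'e's formula for compact polytopes in $\HH^4$ (see \cite[Chapter 7]{avs}) states that
\[
\vol(T)=\frac{4\pi^2}3\sum_F(-1)^{\dim F}\alpha(F),
\]
where $F$ runs over the non-empty faces of $T$, including $T$ itself.

An edge $e$ of the simplex has $\alpha(e)=(\theta+\theta'+\theta''-\pi)/(4\pi)$, where $\theta,\theta',\theta''$ are the dihedral angles at the three triangles containing $e$. Let $v_i$ be ultraideal. A face $F\ni v_i$ of the simplex of positive dimension gives the face $F\cap\Pi_i$ of $T$, whose angle is $\alpha(F)/2$. If $\Theta_i$ is the sum of the six dihedral angles at $v_i$, these faces contribute
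\[
\frac12\Bigl[\Bigl(\frac{\Theta_i}{2\pi}-1\Bigr)-\frac{\Theta_i}{2\pi}+2-1\Bigr]=0 .
\]
Let $\alpha_0$ be the sum of the angles at the finite vertices of the simplex, and let $\alpha_1$ be the sum of the angles along its ten edges. The sum $\Theta$ of the ten dihedral angles satisfies $\alpha_1=(3\Theta-10\pi)/(4\pi)$. Therefore
\[
\vol(T)=\frac{4\pi^2}3\Bigl(\alpha_0-\alpha_1+\frac\Theta{2\pi}-\frac52+1\Bigr)
=\frac{4\pi^2}3\Bigl(\frac16+\alpha_0-\frac{\alpha_1}3\Bigr).
\]

We claim that the angles at the finite endpoints of an edge $e$ add up to at most $\alpha(e)$. This is clear if there is at most one finite endpoint. Suppose that there are two, $v,w\in\HH^4$. For a unit normal vector $\xi$ in the link of $e$, the plane through $e$ in the direction $\xi$ cuts the simplex in a projective triangle with vertices $v,w,z$. Here $z$ is a non-negative combination of the other vertices, and we scale it so that $z-\xi$ lies in the span of $v$ and $w$.

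Let $\varphi$ and $\psi$ be the angles of this triangle at $v$ and $w$. Let $e_v$ and $e_w$ be the unit tangent vectors at $v$ and $w$ pointing into $e$. Then $\cot\varphi+\cot\psi=\langle z,e_v+e_w\rangle$. This is non-negative, because $e_v+e_w$ is a negative multiple of $v+w$. So $\varphi+\psi\leq\pi$. Now $\alpha(v)+\alpha(w)$ is $\alpha(e)$ times the mean over $\xi$ of
\[
\frac2\pi\int_0^\varphi\sin^2s\,ds+\frac2\pi\int_0^\psi\sin^2s\,ds ,
\]
which is at most $1$. The claim follows. Summing over the edges gives $4\alpha_0\leq\alpha_1$, and hence
\begin{equation}\label{eq_four}
\vol(T)\leq\frac{2\pi^2}9-\frac{\pi^2}9\,\alpha_1 .
\end{equation}

In the general case, take a base point in $\inte T$ and replace each $q_i$ by $sq_i$, with $s<1$ close to $1$. The resulting simplex satisfies the extra assumptions. Each facet of the original simplex has two disjoint edges, so it meets the open ball. Hence the dihedral angles $\theta_{ij}$ converge as $s\to1$. By Fatou's lemma, \eqref{eq_four} holds for $T$, with each $\alpha(e)\geq0$ given by the same expression in the limiting angles.

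If $\vol(T)=2\pi^2/9$, then $\theta_{ij}+\theta_{jl}+\theta_{il}=\pi$ for all triples. By the injectivity statement in the proof of Theorem~\ref{thm_gram}, with $k=3$, all $\theta_{ij}$ equal $\pi/3$. The unit normals of the facets then have Gram matrix $(3\,\Id-J)/2$. Its inverse $(2\,\Id-J)/3$ is a vertex Gram matrix of $T$, so $T$ is congruent to $T^4_2$.
\end{proof}

\section{Open problems: low dimensions and unrestricted truncation}

For mild truncation, the ideal rectified simplex is now known to be extremal for $n=3$, for $n=4$ under the sign condition above, and for all large $n$. The dimensions in between are not covered.

\begin{pbm}
Is $T^n_2$ the largest $2$-mild generalized simplex for every $n\geq5$?
\end{pbm}

By \eqref{eq_asymp}, $T^n_{k+1}$ is exponentially larger than $T^n_k$ when $k$ is fixed and $n$ is large. So the hypothesis of Theorem~\ref{thm_main} cannot be dropped. The map $t\mapsto\one-t$ identifies $T^n_\kappa$ with $T^n_{n+1-\kappa}$, and this suggests a candidate when no restriction is imposed. In dimension three the candidate is again the ideal octahedron.

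\begin{pbm}
Is the central section $T^n_{(n+1)/2}$ of the cube the largest of all generalized simplices in $\HH^n$?
\end{pbm}

\end{document}
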